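\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,enumerate}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bd}{\bm{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bJ}{\mathbf{J}_\phi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact Sampling for Bayesian Splines under Linear and Quadratic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kowal, Matteson, and Ruppert solve penalized least squares under linear constraints and sample the corresponding posterior exactly, but impose their unit-norm constraint by rescaling. We extend the exact treatment to an additional {\it arbitrary quadratic} constraint, either an equality or an inequality. Our rejection sampler intersects the constraint set with a random ellipse. Its acceptance probability is at least $1/8$ for convex quadratics, including the unit norm, and at least $1/2500$ for every quadratic for which the conditional distribution exists. The bounds hold in every dimension and for all data and penalties, and after one diagonalization and one scalar equation, a trial takes linear time. We give two applications: (1) an exact Gibbs step for orthonormal factor loading curves, and (2) a uniformly efficient sampler for the Fisher--Bingham distribution. The second answers a question of Power, and improves the acceptance rate of order $n^{-1/2}$ known for the Bingham subfamily to a constant.
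\end{abstract}

\section{Introduction}
We study a penalized regression whose coefficient vector $\bd$ is constrained. The motivating example is the functional dynamic linear model of \citet{kmr}, in which $\bd$ holds the spline coefficients of a factor loading curve. Given the other parameters, three things determine the distribution of $\bd$:
\begin{enumerate}[(a)]
\item a {\it Gaussian} likelihood and smoothness prior;
\item {\it linear} constraints, which make the curve orthogonal to the other curves; and
\item a {\it quadratic} constraint, which gives the curve unit norm.
\end{enumerate}
Theorem 1 of \citet{kmr} combines (a) and (b). It expresses the constrained estimate through generalized least squares, and this estimate is the mean of a conditional Gaussian distribution that is easy to sample. The theorem does not cover (c), so those authors normalize each draw afterward.

The optimization problem with (c) included is classical \citep{ggm,more}. The sampling problem is harder, and earlier work on it falls into two groups.

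\medskip\noindent{\bf Distributions on the Sphere:} A Gaussian vector in $\R^n$ conditioned to have unit norm has a {\it Fisher--Bingham} distribution, whose log-density has a linear and a quadratic term. Without the quadratic term, the sampler of \citet{ulrich} and \citet{wood} accepts with probability at least $0.657$ \citep{powerb}. Without the linear term we obtain the Bingham distribution, which \citet{ge} sample exactly in time polynomial in $n$ and in the spectral range of the parameter. \citet{powera} proves that the Bingham sampler of \citet{kgm} accepts with probability at least $0.759\,n^{-1/2}$ for every parameter, and that this order is sharp for their proposal. He leaves open whether a similar guarantee is possible when both terms are present, as they are in a spline posterior. Markov chain methods are available for that case (e.g., \citealp{hoff}), but they do not produce exact independent draws.

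\medskip\noindent{\bf General Constraints:} \citet{pakman} give a Markov chain for Gaussian distributions under quadratic inequalities. \citet{mangoubi} and \citet{breiding} sample on manifolds by intersecting them with random great spheres or linear spaces and reweighting the intersection points. We borrow this idea. The difficulty is that the weights of a conditional distribution involve the reciprocal of the gradient of the constraint, which has no uniform bound.

\medskip
We remove this difficulty with one auxiliary variable, and obtain an exact sampler whose acceptance probability is bounded below by an absolute constant. No assumption is made on the dimension, the concentration of the posterior, the signature of the constraint, or how unlikely the constraint is under the Gaussian distribution.

Section \ref{model} gives the setting and the main theorem, which we prove in Section \ref{sampling}. Section \ref{apps} contains the two applications. The appendix supplies a continuity argument and a tolerance for the scalar equation in the setup.

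\section{A Quadratically Constrained Regression Model}\label{model}
Let $\bd\in\R^p$, and consider the objective $\sigma^{-2}\sum_j(y_j-\mathbf{X}_j'\bd)^2+\lambda\bd'\bm{\Omega}\bd$, with $\bm\Omega$ positive definite and $\sigma^2,\lambda>0$. Up to a constant it equals $\bd'\bB^{-1}\bd-2\bb'\bd$, where
\[
\bB^{-1}=\lambda\bm\Omega+\sigma^{-2}\sum_j\mathbf{X}_j\mathbf{X}_j',\qquad \bb=\sigma^{-2}\sum_j\mathbf{X}_jy_j,
\]
and the associated posterior is $N(\bB\bb,\bB)$. Let $\bL$ be a $p\times J$ matrix of rank $J<p$, and put $\mathcal N=\{\bd:\bd'\bL=\mathbf 0\}$ and $n=p-J$. \citet{kmr} show that the minimizer over $\mathcal N$ is $\tilde\bB\bb$, and that the posterior conditioned on $\mathcal N$ is
\begin{equation}\label{linear}
\Pi=N(\tilde\bB\bb,\tilde\bB),\qquad \tilde\bB=\bB-\bB\bL(\bL'\bB\bL)^{-1}\bL'\bB .
\end{equation}

Now let $Q$ be a polynomial of degree at most two on $\mathcal N$. We assume that $Q$ takes both signs. Otherwise $\{Q=0\}$ is empty or an affine subspace, and the linear theory applies. Define the measure
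\[
\delta_Q=\|\nabla Q\|^{-1}\,\mathcal H^{n-1}\quad\text{on}\quad\{Q=0,\ \nabla Q\neq0\},
\]
where $\mathcal H^{n-1}$ is surface measure in $\mathcal N$. The conditional distribution $\Pi(\cdot\mid Q=0)$ is the density of $\Pi$ times $\delta_Q$, normalized (e.g., \citealp{dhs}). It exists when this product has finite mass. Locally, $\delta_Q$ is the limit as $\epsilon\downarrow0$ of $(2\epsilon)^{-1}$ times Lebesgue measure on $\{|Q|<\epsilon\}$, so the definition is unaffected by affine changes of coordinates and by rescaling $Q$.

We call $Q$ {\it degenerate} if it is the product of two affine functions with linearly independent gradients. In that case the mass diverges logarithmically where the two hyperplanes meet, so there is no conditional distribution to sample.

We count real arithmetic, elementary functions, and uniform or normal variates at unit cost.

\begin{theorem}\label{main}
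Let $\bB$ be any positive-definite matrix, let $\bb$ be any vector, and let $\bL$ and $Q$ be as above.
\begin{enumerate}[(i)]
\item If $Q$ is not degenerate, then $\Pi(\cdot\mid Q=0)$ exists, and the rejection sampler of Section \ref{sampling} draws from it exactly. Each trial succeeds with probability at least $1/8$ if $Q$ is convex or concave on $\mathcal N$, and at least $1/2500$ in general.
\item For every such $Q$, degenerate or not, the same sampler in two more dimensions draws exactly from $\Pi(\cdot\mid Q\le0)$. Each trial succeeds with probability at least $1/8$ if $Q$ is convex on $\mathcal N$, and at least $1/2500$ in general.
\end{enumerate}
The setup requires $O(p^3)$ operations, one symmetric eigendecomposition, and the root of one monotone scalar function. Each trial costs $O(n)$ operations, and the accepted point is returned to the original coordinates by one affine map.
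\end{theorem}

In the diagonalizing coordinates, a draw therefore costs $O(n)$ on average. This order is optimal, since the draw has $n$ components. We have not tried to optimize the two constants.

\section{Sampling the Constrained Posterior}\label{sampling}
We first center the constraint. We then construct a sampler whose acceptance probability is a ratio of two scalars, a density and the integral of an envelope, and bound each of them in turn.

\subsection{A Standard Form}\label{standard}
Choose affine coordinates $x$ on $\mathcal N$ in which $\Pi=N(0,\mathbf I_n)$ and $Q=c_0+\sum_i(a_ix_i^2/2+c_ix_i)$. Multiplying the density by $e^{\eta Q}$ does not change the conditional distribution. The result is again Gaussian on the interval of $\eta$ where all $1-\eta a_i$ are positive.

The strictly convex function $\log\E e^{\eta Q}$ tends to infinity at both ends of this interval. At a finite end this is due to a term $-\frac12\log(1-\eta a_i)$, and at an infinite end it holds because $Q$ takes both signs. Hence there is a unique $\eta$ at which the tilted mean vanishes:
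\begin{equation}\label{saddle}
\E_\eta Q=c_0+\sum_{i=1}^n\left\{\frac{a_i}{2(1-\eta a_i)}+\frac{c_i^2\eta(2-\eta a_i)}{2(1-\eta a_i)^2}\right\}=0 .
\end{equation}
This is the usual saddlepoint equation \citep{daniels,kume}, and in the Bingham case it is the tuning equation of \citet{kgm}.

We standardize the tilted Gaussian and divide $Q$ by its standard deviation. We may then assume that $z$ has the $N(0,\mathbf I_n)$ density $\varphi$ and that the constraint is $q(z)=0$, where
\begin{equation}\label{form}
q(z)=\sum_{i=1}^n\left\{\frac{\alpha_i}{2}(z_i^2-1)+\beta_iz_i\right\},\qquad
\operatorname{Var}q=\sum_{i=1}^n\left(\frac{\alpha_i^2}{2}+\beta_i^2\right)=1 .
\end{equation}
Reordering, and replacing $q$ by $-q$ if necessary, we take $\alpha_1\ge|\alpha_2|\ge\cdots\ge|\alpha_n|$. If $Q$ is convex or concave, then all $\alpha_i\ge0$.

By the coarea formula, $f(y)=\int\varphi\,d\delta_{q-y}$ is a density of $q$. For nondegenerate $q$, which we assume from now on, $f$ is finite and continuous at $0$; see Appendix \ref{continuity}. Our target is $\varphi\,\delta_q/f(0)$. We write $g=\nabla q(z)$, so that $g_i=\alpha_iz_i+\beta_i$, and for a vector $w$ of positive weights we put
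\[
\|g\|_w^2=\sum_{i=1}^ng_i^2/w_i .
\]

\subsection{Random Ellipses}
Let $\psi$ be the density of independent normal variables with means $\bar z_i$ and precisions $\omega_i$. Draw $U,V$ independently from $N(0,\operatorname{diag}(\omega)^{-1})$, and form the ellipse
\begin{equation}\label{ellipse}
z(\theta)=\bar z+U\cos\theta+V\sin\theta,\qquad0\le\theta<2\pi,
\end{equation}
as in elliptical slice sampling \citep{murray}. The function $q(z(\theta))$ is a trigonometric polynomial of degree at most two, so it has at most four simple zeros. Its coefficients cost $O(n)$ operations, and its zeros are found by solving a quartic. We select each simple zero with probability $1/4$, and select nothing with the remaining probability. The next lemma is an instance of the formula of \citet{rice}.

\begin{lemma}\label{crossing}
The selected point has the subprobability distribution $\sqrt{\pi/2}\;\|g\|_\omega\,\psi\,\delta_q$.
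\end{lemma}
\begin{proof}
Let $\Sigma=\{q=0,\ g\ne0\}$. Map $\Sigma\times\R^n\times[0,2\pi)$ to $\R^{2n}$ by
\[
(z,v,\theta)\mapsto\big((z-\bar z)\cos\theta-v\sin\theta,\ (z-\bar z)\sin\theta+v\cos\theta\big).
\]
For fixed $\theta$, this applies to $(z-\bar z,v)$ a rotation that preserves the density of $(U,V)$. The derivative in $\theta$ is the same rotation applied to $(-v,z-\bar z)$. The Jacobian is the length of the component of this vector normal to $\Sigma\times\R^n$, namely $|v'g|/\|g\|$.

The preimages of $(U,V)$ with nonzero Jacobian correspond exactly to the simple zeros of $q(z(\theta))$. By the area formula, the expected number of simple zeros with $z(\theta)$ in a Borel set $C$ is
\[
2\pi\int_C\E|V'g|\;\psi\,d\delta_q=2\pi\sqrt{2/\pi}\int_C\|g\|_\omega\,\psi\,d\delta_q .
\]
Dividing by four proves the lemma.
\end{proof}

\subsection{The Sampling Algorithm}
The distribution in Lemma \ref{crossing} has an unwanted factor $\|g\|_\omega$. We compensate by mixing over Gaussian distributions that increasingly favor small gradients. For $t>0$, let
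\[
\rho_i=\sqrt{1+t^2\alpha_i^2},\qquad \xi_t(z)=t\,\|g\|_{1+\rho}.
\]
The derivative of $t^2/(1+\rho_i)$ in $t$ is $t/\rho_i$, and $1+\rho_i\le2\rho_i$. Hence, if $g\neq0$, then $\xi_t$ increases from $0$ to $\infty$, and
\begin{equation}\label{xi}
\dot\xi_t=\frac{\partial\xi_t}{\partial t}=\frac{\|g\|_\rho^2}{2\|g\|_{1+\rho}}\le\frac{\|g\|_\rho}{\sqrt2},\qquad
\int_0^\infty\dot\xi_t\,e^{-\xi_t^2/2}\,dt=\sqrt{\frac\pi2}.
\end{equation}

Let $s=s(t)$ be a {\it shift} with $|s|\le t/2$. Completing the square gives
\begin{equation}\label{tilt}
\varphi(z)\exp\{sq(z)-\xi_t(z)^2/2\}=m(t)\,\psi_t(z),
\end{equation}
where $\psi_t$ is the density of independent normal variables with precisions and means
\begin{equation}\label{params}
\omega_i=\rho_i-s\alpha_i>0,\qquad\bar z_i=\frac{\beta_i}{\omega_i}\left(s-\frac{t^2\alpha_i}{1+\rho_i}\right).
\end{equation}
The constant is $m(t)=\exp(-\frac12\sum_i\ell_i)$, where, with $\mu_i=\beta_i/\alpha_i$,
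\begin{equation}\label{ell}
\ell_i=\begin{cases}\log\omega_i+s\alpha_i+\mu_i^2\,(1+s\alpha_i-1/\omega_i),&\alpha_i\ne0,\\
\beta_i^2\,(t^2/2-s^2),&\alpha_i=0.\end{cases}
\end{equation}
An {\it envelope} is a function $h$ such that
\begin{equation}\label{envelope}
h(t)\ge m(t)\max_i(\omega_i/\rho_i)^{1/2}\quad(t>0),\qquad H=\int_0^\infty h(t)\,dt<\infty .
\end{equation}
Given a shift and an envelope, one trial has three steps:
\begin{enumerate}
\item Draw $t$ from the density $h/H$, and compute \eqref{params} and $m(t)$.
\item Draw the ellipse \eqref{ellipse}, and select a point $z$ as in Lemma \ref{crossing}. If no point is selected, the trial fails.
\item Accept $z$ with probability
\[
\frac{m(t)}{h(t)}\cdot\frac{\sqrt2\,\dot\xi_t(z)}{\|g\|_\omega}.
\]
\end{enumerate}
Trials are repeated independently until one is accepted.

\begin{lemma}\label{exact}
The accepted point has distribution $\varphi\,\delta_q/f(0)$, and each trial succeeds with probability $\pi f(0)/(\sqrt2\,H)$.
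\end{lemma}
\begin{proof}
By \eqref{xi}, $\sqrt2\,\dot\xi_t/\|g\|_\omega\le\|g\|_\rho/\|g\|_\omega\le\max_i(\omega_i/\rho_i)^{1/2}$, so the quantity in step 3 is at most one. By Lemma \ref{crossing}, the output of one trial has density
\[
\int_0^\infty\frac{h(t)}H\sqrt{\frac\pi2}\,\|g\|_\omega\psi_t(z)\,\frac{m(t)}{h(t)}\frac{\sqrt2\,\dot\xi_t}{\|g\|_\omega}\,dt
=\frac{\sqrt\pi}{H}\,\varphi(z)\int_0^\infty\dot\xi_te^{-\xi_t^2/2}\,dt=\frac{\pi\varphi(z)}{\sqrt2\,H}
\]
with respect to $\delta_q$. The first equality is \eqref{tilt} with $q(z)=0$, and the second is \eqref{xi}.
\end{proof}

\subsection{The Density at the Mean}
\citet{powera} also reduces an acceptance probability to the density of a quadratic form at its mean. He treats central positive forms, and his bound is in units of the mean. We need a bound in units of the standard deviation, valid for noncentral and indefinite forms. We obtain it from the path of steepest descent, a device used for densities by \citet{daniels}.

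\begin{lemma}\label{density}
Under \eqref{form}, $f(0)\ge0.22$.
\end{lemma}
\begin{proof}
Let $\nu$ be the sum over $i$ of an atom of mass $\beta_i^2/2$ at $\alpha_i$ and the measure $\frac12|u|\,du$ on the interval between $0$ and $\alpha_i$. Then $\nu(\R)=1/2$, and the cumulant generating function of $q$ is
\[
\mathcal K(w)=\sum_i\left\{-\frac{\log(1-\alpha_iw)+\alpha_iw}2+\frac{\beta_i^2w^2}{2(1-\alpha_iw)}\right\}=\int\frac{w^2}{1-uw}\,\nu(du).
\]
It is analytic near $0$ and in the upper half-plane. We may assume $\nu(\{0\})>0$: add to $q$ an independent $N(0,\epsilon^2)$ variable, rescale, and let $\epsilon\to0$, using the continuity of $f$ at $0$. Fourier inversion then gives $f(0)=\pi^{-1}\operatorname{Im}\int_0^{\mathrm i\infty}e^{\mathcal K(w)}dw$.

{\it The path.} Write $w=r(c+\mathrm i\sqrt{1-c^2})$ with $r>0$ and $|c|<1$. Put $v=ur$ and $D=|1-uw|^2=1-2cv+v^2$, and let $I(r,c)=\int(2c-v)D^{-1}d\nu$. Direct calculation gives
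\[
\operatorname{Im}\mathcal K=r^2\sqrt{1-c^2}\,I,\qquad
\operatorname{Re}\mathcal K=r^2cI-r^2\!\int\frac{d\nu}D,\qquad
\frac{\partial I}{\partial c}=2\int\frac{d\nu}{D^2}>0 .
\]
As $c\uparrow1$, $I$ increases to $\int(2-v)(1-v)^{-2}d\nu$. This limit is positive if all $r\alpha_i<1$. Otherwise it is $+\infty$, because of the continuous part of $\nu$. In the same way, the limit as $c\downarrow-1$ is negative. Hence $I(r,\cdot)$ has a unique zero $c(r)$, which is smooth in $r$. On the resulting path $w(r)$, the function $\mathcal K$ is real and equals $-k$, where
\[
k=r^2\int\frac{d\nu}D\ \ge\ r^2\nu(\{0\}).
\]
Since $\partial I/\partial c\neq0$, the derivative $\mathcal K'$ does not vanish on the path. Therefore $k$ increases strictly from $0$ to $\infty$.

As $r\to\infty$, we have $I(r,c)\to2c\,\nu(\{0\})$ for each $c$, so $c(r)\to0$. Also $\mathcal K(w)/w^2\to\nu(\{0\})$ uniformly for $|c|\le1/2$. For large $r$ it follows that $\operatorname{Re}\mathcal K\le-r^2\nu(\{0\})/4$ on the arc from $\mathrm ir$ to $w(r)$. We may thus move the integral to the path. With $y=\operatorname{Im}w$, integration by parts gives
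\begin{equation}\label{descent}
f(0)=\frac1\pi\int e^{-k}\,dy=\frac1\pi\int_0^\infty y\,e^{-k}\,dk .
\end{equation}

{\it The radius.} Fix a point of the path, and let $\tilde\E$ denote expectation under the probability measure $r^2\nu/(kD)$. The equation $I=0$ says that $\tilde\E v=2c$. Hence
\[
\frac{r^2}{2k}=\tilde\E D=1+\tilde\E v^2-(\tilde\E v)^2\ge1 .
\]

{\it The angle.} Write $|c|=\sin\vartheta$ with $0\le\vartheta<\pi/2$. Since $\tilde\E v=2c$, the point $2c$ lies between $0$ and $r\alpha_i$ for some $i$. Keeping only the corresponding continuous part of $\nu$, we obtain
\[
k\ge\int_0^{2|c|}\frac{v\,dv}{2(1-2|c|v+v^2)}=\vartheta\tan\vartheta .
\]
By convexity, $\tan(\vartheta/2)\le2\vartheta/\pi$. Therefore $1/\cos\vartheta=1+\tan(\vartheta/2)\tan\vartheta\le1+2k/\pi$.

Together, the two bounds give $y=r\cos\vartheta\ge\sqrt{2k}/(1+2k/\pi)$. Let $X\sim\mbox{Gamma}(3/2,1)$. By \eqref{descent} and the Cauchy--Schwarz inequality,
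\[
\sqrt{2\pi}\,f(0)\ge\E\frac1{1+2X/\pi}\ge\frac{\{\E(5-X)\}^2}{\E\{(5-X)^2(1+2X/\pi)\}}=\frac{49}{55+105/\pi}>0.554,
\]
so $f(0)>0.22$.
\end{proof}

\subsection{An Envelope for Convex Constraints}
Put $\sigma_i^2=\alpha_i^2+\beta_i^2$ and $G(\rho,x)=1+x-1/(\rho-x)$, which increases in $\rho$ for $\rho>x$. Since $\log\omega\ge1-1/\omega$, \eqref{ell} gives
\begin{equation}\label{ellG}
\ell_i\ge(1+\mu_i^2)\,G(\rho_i,s\alpha_i)=\frac{\sigma_i^2}{\alpha_i^2}\,G(\rho_i,s\alpha_i)\qquad(\alpha_i\ne0).
\end{equation}
Both of our envelopes rest on the following estimates.

\begin{lemma}\label{elementary}
(a) If $x\ge0$ and $\rho\ge\sqrt{1+4x^2}$, then $G(\rho,x)\ge\min(x^2,x)$.

\noindent(b) If $0\le u\le1$, $|x|\le u/4$, and $\rho\ge\sqrt{1+u^2}$, then $G(\rho,x)\ge u^2/8$.
\end{lemma}
\begin{proof}
(a) If $x\ge2/3$, then $\rho-x\ge1$, so $G\ge x$. If $x\le2/3$, put $y=x-x^2\ge0$. Then
\[
\rho-x\ge1-x+2x^2-2x^4\ge1-y+y^2\ge\frac1{1+y},
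\]
where the middle inequality is $2x^3\ge3x^4$. Hence $G\ge x-y=x^2$.

(b) Since $\sqrt{1+u^2}\ge1+0.4u^2$, it suffices to take $\rho=1+0.4u^2$. Then
\[
G=\frac{(\rho-1)(1+x)-x^2}{\rho-x}\ge\frac{0.3u^2-u^2/16}{1.65}\ge\frac{u^2}8.\qedhere
\]
\end{proof}

\begin{lemma}\label{convex}
If all $\alpha_i\ge0$, then $h(t)=\exp(1/4-t/\sqrt8)$ is an envelope for the shift $s=t/2$.
\end{lemma}
\begin{proof}
Here $\omega_i\le\rho_i$, so we need only bound $m(t)$. By \eqref{ellG} and Lemma \ref{elementary}(a), or directly if $\alpha_i=0$,
\[
\ell_i\ge\sigma_i^2\min\left\{\frac{t^2}4,\frac t{2\alpha_1}\right\},
\]
with the convention $1/0=\infty$. By \eqref{form}, $\sum_i\sigma_i^2\ge1+\alpha_1^2/2\ge\max(1,\sqrt2\alpha_1)$. Therefore
\[
\sum_i\ell_i\ge\min\left(\frac{t^2}4,\frac t{\sqrt2}\right)\ge\frac t{\sqrt2}-\frac12.\qedhere
\]
\end{proof}

For a convex constraint, then, step 1 draws an exponential variable with mean $\sqrt8$, whatever the parameters are.

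\subsection{An Envelope for General Constraints}
No single envelope can serve all indefinite constraints, because $f(0)$ is unbounded near the degenerate case. We measure the distance to that case and let the envelope adapt to it.

Lemma \ref{convex} covers $n=1$ and $\alpha_2=0$, so assume $a=|\alpha_2|>0$. Set $\alpha_3=0$ if $n=2$, and define
\begin{gather*}
\Delta=\alpha_1(1+\mu_1^2)+\alpha_2(1+\mu_2^2),\qquad\tau=\Big(\sum_{i\ge3}\sigma_i^2\Big)^{1/2},\qquad\varepsilon=|\Delta|+\tau,\\
A=2+\mu_1^2+\mu_2^2,\qquad\gamma=(\alpha_1a)^{-1/2}e^{-(\mu_1^2+\mu_2^2)/2}.
\end{gather*}
Then
\begin{equation}\label{split}
q=W-\Delta/2+R,\qquad W=\tfrac12\alpha_1(z_1+\mu_1)^2+\tfrac12\alpha_2(z_2+\mu_2)^2,
\end{equation}
where $R$ is independent of $W$ and $\E R^2\le\tau^2$. We have $\varepsilon>0$, since otherwise $q=W$ would be degenerate. With $\operatorname{sign}(0)=1$, we choose
\begin{align*}
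s(t)&=\begin{cases}\frac14\min(t,1/a),&t\le A/a,\\[2pt] \frac14\operatorname{sign}(\Delta)\min(t,1/|\alpha_3|),&t>A/a,\end{cases}\\
h(t)&=\frac32e^{-\sqrt t/16}+\frac{5\gamma e^{-\varepsilon/(32a)}}t\min\{1,(t\varepsilon)^{-1/4}\}\,\mathbf 1(t>1/a).
\end{align*}
The density $h/H$ is an explicit mixture of a squared Gamma, a log-uniform, and a Pareto distribution, so it can be sampled in constant time.

\begin{lemma}\label{general}
This $h$ is an envelope for this shift, and $H\le1068+117f(0)$.
\end{lemma}
\begin{proof}
Since $|s|\le t/4$, we have $\max_i(\omega_i/\rho_i)^{1/2}\le\sqrt5/2$. By \eqref{ellG} and Lemma \ref{elementary}(b), or directly if $\alpha_i=0$,
\begin{equation}\label{small}
\ell_i\ge\sigma_i^2T^2/8\qquad\text{whenever}\quad4|s|\le T\le\min(t,1/|\alpha_i|).
\end{equation}

{\it The range $t\le A/a$.} Let $T=\min(t,1/a)$ and $y=\sigma_1T/4$. By \eqref{ellG} and Lemma \ref{elementary}(a) with $x=\alpha_1T/4$,
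\[
\ell_1\ge(1+\mu_1^2)\min(x^2,x)\ge\min(y^2,y)\ge\sigma_1T/4-1/4 .
\]
Let $\sigma_*^2=\sum_{i\ge2}\sigma_i^2$. By \eqref{small}, $\sum_{i\ge2}\ell_i\ge\sigma_*^2T^2/8\ge\sigma_*T/4-1/8$. Since $\sigma_1+\sigma_*\ge1$, we conclude that $\sum_i\ell_i\ge T/4-3/8$.

If $t\le1/a$, this is at least $\sqrt t/8-1/2$. If $t>1/a$, then $x\ge1/4$, so $\ell_1\ge(1+\mu_1^2)/16$. Also $\ell_2\ge(1+\mu_2^2)/8$ and all $\ell_i\ge0$, by \eqref{small}. Thus
\[
\sum_i\ell_i+\frac12\ge\max\left(\frac1{4a},\frac A{16}\right)\ge\frac{\sqrt{A/a}}8\ge\frac{\sqrt t}8 .
\]
In both cases $m(t)\le\exp(1/4-\sqrt t/16)$. As $e^{1/4}\sqrt5/2<3/2$, the first term of $h$ suffices on this range.

{\it The range $t>A/a$.} Now let $T=\min(t,1/|\alpha_3|)$, so that $1/a\le T\le t$. For $i=1,2$, we have $\omega_i\ge3t|\alpha_i|/4\ge3A/4$. Hence \eqref{ell} gives
\[
\ell_1+\ell_2\ge\log\left(\tfrac9{16}t^2\alpha_1a\right)+T|\Delta|/4+\mu_1^2+\mu_2^2-4/3 .
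\]
The remaining terms satisfy two bounds:
\[
\sum_{i\ge3}\ell_i\ge\frac{\tau^2T^2}8\ge\frac{\tau T}4-\frac18,\qquad\sum_{i\ge3}\ell_i\ge\log\frac tT-\frac58 .
\]
The first is \eqref{small}, which also shows that each term is nonnegative. The second is therefore trivial if $T=t$. If $T<t$, then $|s\alpha_3|=1/4$ and $\omega_3\ge3t/(4T)$. The coefficient of $\mu_3^2$ in \eqref{ell} is nonnegative by Lemma \ref{elementary}(b), so $\ell_3\ge\log\omega_3-1/4\ge\log(t/T)-5/8$.

Averaging the two bounds and adding $\ell_1+\ell_2$, we obtain
\[
m(t)\le\frac43e^{2/3+3/16}\,\frac\gamma t\left(\frac Tt\right)^{1/4}e^{-T\varepsilon/16}.
\]
The numerical factor is less than $3.2$. Since $1/a\le T\le t$ and $\sup_{y>0}y^{1/4}e^{-y/32}<1.31$,
\[
(T/t)^{1/4}e^{-T\varepsilon/16}\le1.31\,e^{-\varepsilon/(32a)}\min\{1,(t\varepsilon)^{-1/4}\}.
\]
As $3.2\times1.31\times\sqrt5/2<5$, the second term of $h$ suffices on this range.

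{\it The integral.} Writing $\log_+=\max(\log,0)$, we have
\[
H\le768+5\gamma e^{-\varepsilon/(32a)}\{4+\log_+(a/\varepsilon)\}.
\]
Next,
\[
1\le\sigma_1+\sigma_2+\tau\le\alpha_1(1+\mu_1^2)+a(1+\mu_2^2)+\tau\le\varepsilon+2a(1+\mu_2^2).
\]
Together with $\gamma\le e^{-\mu_2^2/2}/a$, this gives
\[
\gamma e^{-\varepsilon/(32a)}\le\left(\frac\varepsilon a+2+2\mu_2^2\right)e^{-\varepsilon/(32a)-\mu_2^2/2}\le\frac{32}e+\frac4{\sqrt e}<15 .
\]
Therefore $H\le1068+5\gamma\log_+(a/\varepsilon)$.

It remains to bound the last term when $\varepsilon<a$. In that case $\alpha_2<0$, since otherwise $\Delta\ge2a$. For $i=1,2$, the density of $|\alpha_i|(z_i+\mu_i)^2/2$ at $x>0$ is
\[
\frac{e^{-\mu_i^2/2-x/|\alpha_i|}}{\sqrt{\pi|\alpha_i|x}}\cosh\Big(\mu_i\sqrt{2x/|\alpha_i|}\Big)\ge\frac{e^{-\mu_i^2/2-x/a}}{\sqrt{\pi|\alpha_i|x}} .
\]
Hence the density of $W$ at $y\neq0$ is at least
\[
\frac\gamma\pi\int_0^\infty\frac{e^{-(2x+|y|)/a}}{\sqrt{x(x+|y|)}}\,dx\ge\frac\gamma\pi\int_{|y|}^\infty e^{-2x/a}\,\frac{dx}x\ge\frac\gamma{\pi e^2}\log\frac a{|y|}.
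\]
By \eqref{split} and Jensen's inequality, for almost every $y$,
\[
f(y)\ge\frac\gamma{\pi e^2}\,\E\log\frac a{|y+\Delta/2-R|}\ge\frac\gamma{\pi e^2}\log\frac a{|y|+\varepsilon}.
\]
Letting $y\to0$ gives $5\gamma\log(a/\varepsilon)\le5\pi e^2f(0)\le117f(0)$.
\end{proof}

We can now combine the lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
(i) The conditional distribution exists by Appendix \ref{continuity}, and the sampler is exact by Lemma \ref{exact}. If all $\alpha_i\ge0$, then Lemmas \ref{density} and \ref{convex} give the acceptance probability
\[
\frac{\pi f(0)}{4e^{1/4}}>0.134>\frac18 .
\]
Otherwise, by Lemmas \ref{density} and \ref{general}, it is at least
\[
\frac{\pi}{\sqrt2\,(1068/0.22+117)}>\frac1{2500}.
\]
The setup is that of Section \ref{standard}. A trial evaluates a fixed number of sums of length $n$ and solves one quartic.

(ii) For $u\in\R^2$, put $Q^+(\bd,u)=Q(\bd)+\|u\|^2/2$. In the notation of Section \ref{standard}, choose $\kappa>0$ with all $1+\kappa a_i>0$. Then the density of $\Pi$ times $e^{-\kappa Q^+}$ is proportional to a Gaussian density on $\mathcal N\times\R^2$, and on $\{Q^+=0\}$ this product equals the density of $\Pi$.

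Polar coordinates in $u$ show that the projection of $\delta_{Q^+}$ onto $\mathcal N$ is $2\pi$ times Lebesgue measure on $\{Q<0\}$. Thus, conditionally on $Q^+=0$, the vector $\bd$ has distribution $\Pi(\cdot\mid Q\le0)$. The polynomial $Q^+$ takes both signs, and it is convex if $Q$ is. It is not degenerate, because its Hessian has at least two positive eigenvalues. Part (i) now applies.
\end{proof}

\section{Applications}\label{apps}

\subsection{Orthonormal Factor Loading Curves}
In the model of \citet{kmr}, the $K$ curves have coefficient vectors $\bd_1,\ldots,\bd_K\in\R^p$. They are orthonormal when $\bd_k'\bJ\bd_j=\mathbf 1(k=j)$, where $\bJ$ is the Gram matrix of the spline basis. Suppose that the Gaussian smoothness prior is restricted to such frames, as a density with respect to their uniform distribution.

\begin{corollary}
For all data, factors, and smoothing parameters, the full conditional distribution of $\bd_k$ can be sampled exactly with at most $8$ trials on average.
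\end{corollary}
\begin{proof}
Let $\bL$ have columns $\bJ\bd_j$, $j\ne k$, and let $Q(\bd)=\bd'\bJ\bd-1$. Under the uniform distribution on frames, $\bd_k$ given the other vectors is uniform on the $\bJ$-unit sphere of $\mathcal N$, and this distribution is proportional to $\delta_Q$. The likelihood and the prior contribute a Gaussian factor in $\bd_k$. The full conditional is therefore $\Pi(\cdot\mid Q=0)$, and $Q$ is convex.
\end{proof}

Normalizing a draw from \eqref{linear} can give a very different result. Take $p=2$, no linear constraints, $\bJ=\mathbf I_2$, and
\begin{equation}\label{example}
\bB^{-1}=\kappa\operatorname{diag}(1,2),\qquad\bb=\kappa\,(6/5,\,12/5)'.
\end{equation}
On the unit circle, the objective is $\kappa\{2(d_1-3/5)^2+3(d_2-4/5)^2\}$ plus a constant. As $\kappa\to\infty$, the conditional distribution concentrates at $(3/5,4/5)'$, while the normalized draw concentrates at $(1,1)'/\sqrt2$. Their total variation distance tends to one. This comparison concerns the draw of $\bd_k$ alone; the algorithm of \citet{kmr} also rescales the factors.

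\subsection{The Fisher--Bingham Distribution}
The next corollary answers the question of \citet{powera}, with a constant in place of $n^{-1/2}$.

\begin{corollary}
For every $n\ge2$, every symmetric matrix $\mathbf D$, and every $\bb\in\R^n$, the density proportional to $\exp(\bb'\bd-\bd'\mathbf D\bd)$ on the unit sphere can be sampled exactly with acceptance probability at least $1/8$. After the setup, a draw in the eigenbasis of $\mathbf D$ takes expected time $O(n)$.
\end{corollary}
\begin{proof}
Adding a multiple of the identity makes $\mathbf D$ positive definite without changing the distribution. Apply Theorem \ref{main}(i) with $\bB^{-1}=2\mathbf D$, no linear constraints, and $Q(\bd)=\|\bd\|^2-1$.
\end{proof}

The reduction to the Bingham case proposed by \citet{kgm} has no such bound, even for $n=2$. It cancels the linear term by multiplying the target by $\exp\{\|\bb\|(1-\bb'\bd/\|\bb\|)^2/2\}$. The expected number of trials is at least the mean of this factor under the target. In \eqref{example}, the target concentrates away from $\bb/\|\bb\|=(1,2)'/\sqrt5$, so this mean grows exponentially in $\kappa$. The special-purpose samplers do retain better guaranteed constants when $\mathbf D=\mathbf 0$, and when $\bb=\mathbf 0$ and $n$ is small.

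\section{Conclusions}
A Gaussian posterior under linear constraints can be conditioned on any one further quadratic constraint, and sampled exactly, with a bounded expected number of linear-time trials. The only exception is the degenerate equality, for which the conditional distribution does not exist. For factor loading curves, this gives an exact Gibbs step that respects both orthogonality and unit norm.

Our result concerns one curve at a time. It does not bound the mixing time of the Gibbs sampler, and it does not sample all $K$ curves jointly. When $K$ is allowed to grow, even least squares over orthonormal frames is NP-hard \citep{shu}. We do not know whether a comparable sampler exists for a fixed number, two or more, of quadratic constraints.

\begin{thebibliography}{99}
\bibitem[Breiding and Marigliano(2020)]{breiding} Breiding, P. and Marigliano, O. (2020). Random points on an algebraic manifold. {\it SIAM Journal on Mathematics of Data Science}, 2. arXiv:1810.06271.
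\bibitem[Daniels(1954)]{daniels} Daniels, H. E. (1954). Saddlepoint approximations in statistics. {\it Annals of Mathematical Statistics}, 25:631--650.
\bibitem[Diaconis et~al.(2013)]{dhs} Diaconis, P., Holmes, S., and Shahshahani, M. (2013). Sampling from a manifold. {\it IMS Collections}, 10. arXiv:1206.6913.
\bibitem[Gander et~al.(1989)]{ggm} Gander, W., Golub, G. H., and von Matt, U. (1989). A constrained eigenvalue problem. {\it Linear Algebra and its Applications}, 114/115:815--839.
\bibitem[Ge et~al.(2021)]{ge} Ge, R., Lee, H., Lu, J., and Risteski, A. (2021). Efficient sampling from the Bingham distribution. In {\it Algorithmic Learning Theory}. arXiv:2010.00137.
\bibitem[Hoff(2009)]{hoff} Hoff, P. D. (2009). Simulation of the matrix Bingham--von Mises--Fisher distribution, with applications to multivariate and relational data. {\it Journal of Computational and Graphical Statistics}, 18:438--456.
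\bibitem[Kent et~al.(2018)]{kgm} Kent, J. T., Ganeiber, A. M., and Mardia, K. V. (2018). A new unified approach for the simulation of a wide class of directional distributions. {\it Journal of Computational and Graphical Statistics}, 27:291--301.
\bibitem[Kowal et~al.(2017)]{kmr} Kowal, D. R., Matteson, D. S., and Ruppert, D. (2017). A Bayesian multivariate functional dynamic linear model. {\it Journal of the American Statistical Association}, 112:733--744. arXiv:1411.0764.
\bibitem[Kume and Wood(2005)]{kume} Kume, A. and Wood, A. T. A. (2005). Saddlepoint approximations for the Bingham and Fisher--Bingham normalising constants. {\it Biometrika}, 92:465--476.
\bibitem[Mangoubi and Edelman(2015)]{mangoubi} Mangoubi, O. and Edelman, A. (2015). Integral geometry for Markov chain Monte Carlo: overcoming the curse of search-subspace dimensionality. arXiv:1503.03626.
\bibitem[Mor\'e(1993)]{more} Mor\'e, J. J. (1993). Generalizations of the trust region problem. {\it Optimization Methods and Software}, 2:189--209.
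\bibitem[Murray et~al.(2010)]{murray} Murray, I., Adams, R. P., and MacKay, D. J. C. (2010). Elliptical slice sampling. In {\it Artificial Intelligence and Statistics}.
\bibitem[Pakman and Paninski(2014)]{pakman} Pakman, A. and Paninski, L. (2014). Exact Hamiltonian Monte Carlo for truncated multivariate Gaussians. {\it Journal of Computational and Graphical Statistics}, 23. arXiv:1208.4118.
\bibitem[Power(2026a)]{powera} Power, S. (2026a). A complexity bound for the Kent--Ganeiber--Mardia sampler for the Bingham distribution. arXiv:2608.20475.
\bibitem[Power(2026b)]{powerb} Power, S. (2026b). Uniform efficiency of the Ulrich--Wood sampler for the von Mises--Fisher distribution. arXiv:2609.27884.
\bibitem[Rice(1944)]{rice} Rice, S. O. (1944). Mathematical analysis of random noise. {\it Bell System Technical Journal}, 23:282--332; continued in 24:46--156.
\bibitem[Shu(2026)]{shu} Shu, K. (2026). The unbalanced Procrustes problem is NP-hard. arXiv:2612.01913.
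\bibitem[Ulrich(1984)]{ulrich} Ulrich, G. (1984). Computer generation of distributions on the $m$-sphere. {\it Applied Statistics}, 33:158--163.
\bibitem[Wood(1994)]{wood} Wood, A. T. A. (1994). Simulation of the von Mises Fisher distribution. {\it Communications in Statistics: Simulation and Computation}, 23:157--164.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Continuity of the Density}\label{continuity}
We show that $f$ is finite and continuous at $0$ when the polynomial $q$ in \eqref{form} is not degenerate. The vector field $F=\varphi\,g/\|g\|^2$ has flux $f(y)$ through $\{q=y\}$, and
\[
|\operatorname{div}F|\le C\varphi(z)(1+\|z\|)(1+\|g\|^{-2})
\]
for a constant $C$ depending on $q$.

If $\alpha_i=0\ne\beta_i$ for some $i$, then $\|g\|$ is bounded away from zero. Otherwise $q=\frac12\sum_{i\le r}\alpha_iu_i^2-c$, where $u_i=z_i+\mu_i$ and $r$ is the number of nonzero $\alpha_i$. If $c\ne0$, then $\|g\|^2\ge2|\alpha_r|\,|q+c|$ is bounded away from zero on $\{|q|<|c|/2\}$. If $c=0$, then $r\ge3$, because $q$ has mean zero and is not degenerate. In this last case $\|g\|^{-2}$ is integrable against $\varphi(z)(1+\|z\|)$, and the absolute flux of $F$ through the cylinder $\|u\|=\epsilon$ is $O(\epsilon^{r-2})$, which tends to zero.

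In every case, $F$ and $\operatorname{div}F$ are integrable on some set $\{|q|<y_0\}$. We apply the divergence theorem with a cutoff at infinity, removing the cylinder when $c=0$. It gives
\[
f(y_2)=f(y_1)+\int_{\{y_1<q<y_2\}}\operatorname{div}F\,dz,\qquad-y_0<y_1<y_2<y_0 .
\]
Since $f$ is finite almost everywhere, it is finite and continuous on $(-y_0,y_0)$.

\subsection{Approximate Centering}
For convex $Q$, equation \eqref{saddle} need not be solved exactly. It suffices to find, for example by bisection, a value $\eta$ with $|\E_\eta Q|\le0.01(\operatorname{Var}_\eta Q)^{1/2}$. The standard form then has an added constant $q_0$ with $|q_0|\le0.01$, and $m(t)$ acquires the factor $e^{q_0t/2}$. Thus $h(t)=\exp\{1/4-(1/\sqrt8-0.005)t\}$ is an envelope, with $H<3.69$. Lemma \ref{exact} does not use the centering, so the sampler remains exact.

To bound $f(0)$, let $\mathcal K$ be the cumulant generating function of $q$, so that $\mathcal K'(0)=q_0$ and $\mathcal K''(0)=1$. A form with unit variance has third cumulant $\sum_i(\alpha_i^3+3\alpha_i\beta_i^2)$, whose absolute value is at most $3\max_i|\alpha_i|\le3\sqrt2$. Applying this to each tilted distribution shows that $(\mathcal K'')^{-1/2}$ has Lipschitz constant $3/\sqrt2$. It therefore lies in $[0.976,1.024]$ on $[-0.011,0.011]$.

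It follows that $\mathcal K'$ has a zero $w_0$ in this interval, and by convexity $\mathcal K(w_0)\ge-0.00011$. Lemma \ref{density}, applied to the distribution tilted by $w_0$, gives
\[
f(0)\ge0.22\,e^{\mathcal K(w_0)}\mathcal K''(w_0)^{-1/2}>0.214 .
\]
The acceptance probability $\pi f(0)/(\sqrt2H)$ therefore still exceeds $1/8$.

\end{document}
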